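\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{Notation}{Notation}

\title{Large-scale conformal rigidity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A conformal change of metric can distort a manifold severely at infinity, even if the curvature stays bounded. Take the product of Euclidean space $\E^k$ with a flat $(n-k)$-torus, where $1\le k\le n$, and multiply its metric by $(1+|a|^2)^{-1/2}$, where $a\in\E^k$. The new metric is complete and has bounded curvature, and the tori shrink to points at infinity. Distances to the origin are roughly replaced by their square roots, so the identity is not a quasi-isometry. Still, the map $a\mapsto a/\sqrt{|a|}$ shows that the new metric is quasi-isometric to $\E^k$, like the old one.

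Can anything worse happen to manifolds that are quasi-isometric to groups? We shall see that it cannot.

Manifolds in this paper are connected, complete, Riemannian, and of dimension $n\ge2$. A \emph{group} is either a finitely generated group with a word metric or a connected Lie group with a left-invariant Riemannian metric. A manifold $Y$ has \emph{bounded geometry} if there are $r_0,\Lambda$ such that each point of $Y$ is the image of the origin under a $\Lambda$-bilipschitz embedding of the ball of radius $r_0$ in $\E^n$. A manifold $X$ is \emph{noncollapsed} if the volumes of its unit balls are bounded away from zero. A homeomorphism $h$ is \emph{$K$-quasiconformal} if it is locally in $W^{1,n}$ and satisfies $\|Dh\|^n\le K|\det Dh|$ almost everywhere, and the same holds for $h^{-1}$.

The following notion is due to Maillot~\cite{Ma}. He uses a more restrictive definition of bounded geometry, which implies ours and also bounds the curvature.

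\begin{defi}
Let $X_0$ be a manifold on which a discrete group acts geometrically, that is, properly, cocompactly and isometrically. Then $X_0$ is \emph{large-scale conformally rigid} if, whenever a manifold conformal to $X_0$ has bounded geometry in Maillot's sense and is quasi-isometric to a finitely generated group, that group is quasi-isometric to $X_0$.
\end{defi}

Building on work of Mess on surfaces, Maillot proved this property for conformally flat $3$-manifolds that are homeomorphic to $\Rr^3$ or $3$-hyperbolic. He asked about $\mathbf{Nil}$ and $\mathbf{Sol}$, and whether bounded geometry is needed. Our main theorem has no assumption on dimension, topology or conformal flatness. It also allows the deformation to be quasiconformal and to collapse.

\begin{theo}\label{main}
Let $X$ and $Y$ be $n$-manifolds, each quasi-isometric to a group. Assume that $Y$ has bounded geometry and that the Ricci curvature of $X$ is bounded below. If there is a quasiconformal homeomorphism $h:X\to Y$, then $X$ and $Y$ are quasi-isometric.

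More precisely, if $h$ is not itself a quasi-isometry, then $X$ and $Y$ are both quasi-isometric to $\E^k$ for some $1\le k\le n$, and $k=n$ if $X$ is noncollapsed.
\end{theo}

The opening example shows that every $k$ occurs. The last section discusses how far the curvature assumption can be weakened.

\begin{corol}
Every manifold that admits a geometric group action is large-scale conformally rigid.
\end{corol}

\begin{corol}\label{lie}
Quasiconformally homeomorphic Riemannian Lie groups are quasi-isometric. Closed manifolds whose universal covers are quasiconformally homeomorphic have quasi-isometric fundamental groups.
\end{corol}

The closest earlier work is that of F\"assler, Le Donne, Nicolussi Golo, Ottazzi and Pansu~\cite{FLNOP}, which develops ideas of Ferrand~\cite{Fe}; see also~\cite{P3}. They consider metric measure spaces that are uniformly locally Ahlfors $Q$-regular and satisfy a local Poincar\'e inequality. Under mild further conditions, they prove that quasiconformal maps are quasi-isometries when both spaces have isoperimetric dimension greater than $Q$, or both have growth degree less than $Q$. Thus Theorem~\ref{main} is essentially known when $X$ is noncollapsed and the growth degree is different from $n$. This includes Maillot's question on $\mathbf{Nil}$ and $\mathbf{Sol}$.

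Two things are new here. The first is the \emph{liminal} case, where the growth degree equals the dimension. For Lie groups this case is settled in~\cite{FLNOP} when the groups are nilpotent, and left open in general. Corollary~\ref{lie} settles it for all Riemannian ones. Using conformal cohomology, Pansu and Tripaldi~\cite{PT} recently distinguished certain liminal manifolds $F\times S^m$ and $G\times S^m$, where $F$ and $G$ are Carnot groups. By Theorem~\ref{main} and~\cite{P2}, such products are never quasiconformally homeomorphic unless $F\cong G$. We also mention that Luisto and Pankka~\cite{LuP} proved that a closed quasiregularly elliptic $n$-manifold whose fundamental group has growth degree $n$ has virtually abelian fundamental group. The second novelty is that $X$ may collapse, so that it need not be uniformly locally Ahlfors regular.

Section~\ref{sec:back} contains background and energy estimates. In Section~\ref{sec:bloch} we show that if $h$ stretches unit balls without bound, then $Y$ is quasi-isometric to a Euclidean space. In Section~\ref{sec:proof} we replace $X$ by a conformal deformation of $Y$ with a Lipschitz scale function, and prove Theorem~\ref{main}. Section~\ref{sec:final} gives a variant, a counterexample and two questions.

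\begin{Notation}
We write $d$ for distances, $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $|A|$ for volume. We set $\theta(x,r)=|B(x,r)|/r^n$, and $u_{x,r}$ is the mean of $u$ on $B(x,r)$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Theorem~\ref{main} is trivial for compact manifolds, so from now on all manifolds are noncompact.
\end{Notation}

\section{Groups and $n$-parabolicity}\label{sec:back}

\subsection{A review of energy and Poincar\'e inequalities}

A \emph{test function} on an $n$-manifold $M$ is a continuous function that is locally in $W^{1,n}$. Its energy on $U\subset M$ is $\En(u,U)=\int_U|\nabla u|^n$, and $\En(u)=\En(u,M)$. We use only one property of a $K$-quasiconformal map $h$: if $u$ is Lipschitz, then $u\circ h$ is a test function and $\En(u\circ h)\le K\En(u)$, and likewise for $h^{-1}$ (see~\cite[Chapter 14]{HKM}).

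\begin{defi}
The manifold $M$ is \emph{controlled up to scale $R$} if there is $A\ge1$ such that for all $x$, all $0<r\le s<R$ and all test functions $u$,
\begin{gather}
\theta(x,s)\le A\,\theta(x,r),\tag{V}\\
\theta(x,r)\Bigl(\frac1{|B(x,r)|}\int_{B(x,r)}|u-u_{x,r}|\Bigr)^n\le A\,\En(u,B(x,Ar)).\tag{P}
\end{gather}
It is \emph{locally controlled} if this holds for each finite $R$, and \emph{globally controlled} if it holds for $R=\infty$. It has \emph{bounded volumes} if $\sup_x|B(x,r)|<\infty$ for each $r$.
\end{defi}

A manifold with Ricci curvature bounded below is locally controlled and has bounded volumes, by the Bishop--Gromov inequality and Buser's inequality~\cite{Bu}. The same is true of a manifold of bounded geometry, where moreover $\theta(x,r)\asymp1$ on each bounded range of radii.

We need the following facts about a pointed Gromov--Hausdorff limit $Z$ of $n$-manifolds with a common lower Ricci bound.
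\begin{itemize}
\item[(R1)] A tangent cone of $Z$ that contains a line splits isometrically as $\Rr\times Z'$~\cite{CC0}.
\item[(R2)] For a dense set of $p\in Z$ there is $k\le n$ such that every tangent cone at $p$ is $\E^k$. If the sequence is noncollapsed, then $k=n$~\cite{CC1}.
\item[(R3)] If every tangent cone at some point is $\Rr$, then $Z$ is a line, a half-line, a segment or a circle~\cite[Theorem 1.1]{KL}.
\end{itemize}

\subsection{Growth and isoperimetry}

Let $Y$ be an $n$-manifold of bounded geometry quasi-isometric to a group. We call $Y$ \emph{parabolic} if its volume growth is $O(r^n)$, and \emph{hyperbolic} otherwise. This agrees with the usual notion of $n$-parabolicity, cf.~\cite[Theorem 2.1]{Ma}. Fix a maximal $1$-separated set $\Net\subset Y$, and make it into a graph by joining points at distance at most $3$. For a function $w$ on a graph, $dw$ denotes its differences along the edges. The next statement collects known results.

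\begin{theo}\label{dicho}
\begin{enumerate}
\item[(i)] If $Y$ is hyperbolic, then $\|w\|_{n(n+1)}\le C\|dw\|_n$ for every finitely supported function $w$ on $\Net$.
\item[(ii)] If $Y$ is parabolic, then it is quasi-isometric to a simply connected nilpotent Lie group $N$ of growth degree $D$, with $1\le D\le n$. It is globally controlled, and for all $y\in Y$ and $r>0$,
\[\theta(y,r)\asymp\omega(r):=\min(1,r^{D-n}).\]
\end{enumerate}
\end{theo}

\begin{proof}
A group either has superpolynomial growth, or is quasi-isometric to a simply connected nilpotent Lie group and has growth $\asymp r^D$ for an integer $D$~\cite{Gr,Gu,Br}. In case (i) the growth is therefore at least $cr^{n+1}$, and the group satisfies the $(n+1)$-dimensional isoperimetric inequality at large scale~\cite{CS1,Pi}. This passes to $\Net$~\cite{Ka,CS2}, and gives $\|w\|_{(n+1)/n}\le C\|dw\|_1$. Apply this to $|w|^{n^2}$ and use H\"older's inequality. In case (ii), the growth estimate and the Poincar\'e inequality of $N$ pass to $Y$ by~\cite{CS2}.
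\end{proof}

The notation $N$, $D$, $\omega$ will be kept whenever $Y$ is parabolic.

\subsection{Energy estimates}

In this subsection, either $M$ is locally controlled and $R<\infty$, or $M$ is globally controlled and $R=\infty$. The given radii are at most $R$, and constants depend on $M$ and $R$. The estimates are variants of those of Heinonen and Koskela~\cite{HK}. We include proofs because we must keep track of the factor $\theta$.

Three facts follow directly from the definition. First, by (V), an $s$-separated subset of a closed ball of radius $S\ge s$ has at most $C(S/s)^n$ points. Second, if $B(x',r')\subset B(x,r)$ and $r/5\le r'\le r$, then (V) and (P) give
\begin{equation}\label{means}
\theta(x,r)\,|u_{x,r}-u_{x',r'}|^n\le C\,\En(u,B(x,Ar)).
\end{equation}
Third, for $S\ge2s$ let $\chi_{x,s,S}$ be the function $\log(d(x,\cdot)/s)/\log(S/s)$, truncated to take values in $[0,1]$. Summing over dyadic annuli and using (V), we get
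\begin{equation}\label{cutoff}
\En(\chi_{x,s,S})\le C\,\theta(x,s)\,\bigl(\log(S/s)\bigr)^{1-n}.
\end{equation}

\begin{lem}\label{path}
If a test function $u$ is constant on a path that starts at $x$ and leaves $B(x,r)$, then
\[\theta(x,r)\,|u(x)-u_{x,r}|^n\le C\,\En(u,B(x,Cr)).\]
\end{lem}

\begin{proof}
Call the left-hand side $a$, and let $E$ be the path stopped when it first leaves $B(x,r)$. Put $r_i=2^{1-i}r$ for $i\ge0$. For $z\in E$ we have $B(x,r)\subset B(z,r_0)$, and so $\theta(z,r_i)\ge c\,\theta(x,r)$ by (V). Since $u_{z,r_i}\to u(x)$, inequality \eqref{means} gives
\[a^{1/n}\le C\sum_i\En(u,B(z,Ar_i))^{1/n}.\]
As $\sum 2^{-i/n}$ converges, there is $i=i(z)$ with $\En(u,B(z,Ar_i))\ge c\,a\,r_i/r$. Among these balls, choose a disjoint family whose fivefold enlargements cover $E$. Since $E$ is connected and has diameter at least $r$, their radii add up to at least $r/10$. Adding the energies gives the result.
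\end{proof}

\begin{lem}\label{loewner}
Let $u$ be a test function that equals $0$ on a path $E$ starting at $x$, and $1$ on a path $F$ starting at $x'$.
\begin{enumerate}
\item[(i)] If $d(x,x')\le4r$, $E$ leaves $B(x,r)$ and $F$ leaves $B(x',r)$, then $\En(u,B(x,Cr))\ge c\,\theta(x,r)$.
\item[(ii)] Suppose that $\theta\asymp1$ for radii up to $R$. If $d(x,x')\le s$ and both paths leave $B(x,S)$, then $\log(S/s)\le C(1+\En(u))$.
\item[(iii)] Suppose that $M=Y$ is parabolic with $D<n$. If $E$ leaves $B(x,1)$ and $F$ leaves $B(x',1)$, then $\En(u)\ge c\,\omega(d(x,x'))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{path} at $x$ and at $x'$, and compare both means with $u_{x,5r}$ by \eqref{means}. The values of $\theta$ that occur are comparable by (V).

(ii) We may assume $0\le u\le1$. Let $s\le r\le S/3$. The paths contain points $z,z'$ at distance $2r$ from $x$, and subpaths that start at these points and stop on leaving $B(z,r)$ and $B(z',r)$ respectively. These subpaths avoid $B(x,r)$. For $\epsilon\le1/2$, apply (i) to them and to $\min(u,\chi_{x,\epsilon r,r})$. By \eqref{cutoff},
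\[c\le\En\bigl(u,B(x,Cr)\setminus B(x,\epsilon r)\bigr)+C|\log\epsilon|^{1-n}.\]
Fix $\epsilon$ so that the last term is at most $c/2$. Now sum over a geometric progression of radii $r$ for which these annuli are disjoint.

(iii) By Lemma~\ref{path}, $|u_{x,1}|$ and $|1-u_{x',1}|$ are at most $C\En(u)^{1/n}$. Let $m\ge0$ be the least integer with $2^m\ge d(x,x')$. Pass from $u_{x,1}$ to $u_{x',1}$ through the balls of radii $2^i$, $i\le m$, around $x$ and $x'$, and the ball $B(x,2^{m+1})$. By \eqref{means}, and since $D<n$,
\[1\le C\,\En(u)^{1/n}\sum_{i=0}^{m+1}2^{i(n-D)/n}\le C\bigl(\En(u)/\omega(d(x,x'))\bigr)^{1/n}.\qedhere\]
\end{proof}

\subsection{Paths to infinity}

We say that a point \emph{escapes} a set $B$ if it is the origin of an unbounded path that avoids $B$. Part (i) of the next lemma uses the same idea as~\cite[Lemma 4.3]{Ma}. Part (iii) will be our substitute for a bound on the injectivity radius.

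\begin{lem}\label{escape}
Let $M$ be a manifold quasi-isometric to a group.
\begin{enumerate}
\item[(i)] There are $c_0,T_0>0$ such that $x'$ escapes $B(x,c_0d(x,x'))$ whenever $d(x,x')\ge T_0$.
\item[(ii)] If $M$ has bounded geometry, this holds for all $x\ne x'$, with a smaller $c_0$.
\item[(iii)] If $M$ has Ricci curvature bounded below, then for each $r>0$ there is $\delta>0$ such that $x'$ escapes $B(x,\delta)$ whenever $d(x,x')\ge r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An unbounded group has a bi-infinite geodesic through each of its elements. Hence there is a continuous quasi-geodesic $\alpha:\Rr\to M$ with $\alpha(0)=x'$ and constants independent of $x'$. Suppose that $\alpha$ meets $B(x,s)$ at times $t_-\le0\le t_+$. Then $t_+\le t_+-t_-\le C(s+1)$, and so $d(x,x')\le C(s+1)$. For $s=c_0d(x,x')$, with $c_0$ small and $d(x,x')$ large, this is impossible. So one half of $\alpha$ avoids the ball.

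(ii) Let $d(x,x')<T_0$, let $\psi$ be a bilipschitz chart centered at $x$, and put $s=\min(d(x,x'),r_0)/2\Lambda$. The set $\psi(\bar B(0,s))$ misses $x'$, and its interior contains $B(x,s/\Lambda)$. If a geodesic ray from $x'$ meets this set, reroute it along the boundary sphere, which is connected since $n\ge2$.

(iii) Otherwise there are $x_j,x'_j$ with $d(x_j,x'_j)\ge r$ such that $x'_j$ does not escape $B(x_j,1/j)$. For large $j$, let $U_j$ be the component of $x'_j$ in $M\setminus\bar B(x_j,1/j)$. By (i), $U_j\subset B(x_j,T_0)$. Let $f_j$ be the distance to $\bar B(x_j,1/j)$, with its sign reversed on $U_j$. This function is $1$-Lipschitz.

Along a subsequence, $(M,x_j,f_j)$ converges to some $(Z,z,f)$. Here $f$ is $1$-Lipschitz, $|f|=d(z,\cdot)$, and the set $\{f<0\}$ is nonempty and bounded. Since $Z$ is unbounded, $f$ also takes positive values. If $f(p)<0<f(q)$, then $d(p,q)\ge d(p,z)+d(z,q)$. So $z$ is an interior point of a minimizing geodesic.

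Every tangent cone at $z$ therefore contains a line, and is a product $\Rr\times Z'$ by (R1). The sign of a limit of the rescaled functions $f$ shows that removing the base point disconnects the cone. Hence $Z'$ is a point, and (R3) applies. Moreover $Z$ contains a bi-infinite quasi-geodesic, obtained as a limit of those through $x_j$. So $Z$ is a line. But $Z\setminus\{z\}$ has a bounded component, a contradiction.
\end{proof}

\section{A Bloch principle}\label{sec:bloch}

In this section and the next, $X$ and $Y$ are $n$-manifolds quasi-isometric to groups, $X$ has bounded volumes, and $Y$ has bounded geometry. For a $K$-quasiconformal homeomorphism $h:X\to Y$ we put
\[L(x,r)=\max_{d(x,x')\le r}d(hx,hx'),\qquad l(x,r)=\min_{d(x,x')\ge r}d(hx,hx').\]
The minimum is attained at a point with $d(x,x')=r$, and
\[B(hx,l(x,r))\subset h(B(x,r))\subset\bar B(hx,L(x,r)).\]
For a sequence of maps $h_j$ we write $L_j$ and $l_j$. Constants in this section may depend on $K$, but not otherwise on the map. Our aim is the following result, which plays the role of~\cite[Theorem 4.2]{Ma}.

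\begin{theo}\label{bloch}
Assume that $X$ has Ricci curvature bounded below. Suppose that there are $K$-quasiconformal homeomorphisms $h_j:X\to Y$ and points $x_j$ with $L_j(x_j,1)\to\infty$. Then $Y$ is quasi-isometric to $\E^k$ for some $1\le k\le n$. If $X$ is noncollapsed, then $k=n$.
\end{theo}

The idea is that $h_j$ compares the small-scale geometry of $X$ with the large-scale geometry of $Y$. The former is Euclidean at well-chosen points, and the latter is that of a Carnot group. If the images of balls are uniformly round, we obtain in the limit a quasisymmetric map between the two, which forces the Carnot group to be abelian. (A blow-down to a Carnot group is used for a similar purpose in~\cite{LeP}.) The main work is to prove roundness when $X$ collapses.

\subsection{The hyperbolic case}

The next estimate is of a classical type; compare~\cite{Fe,FLNOP}.

\begin{prop}\label{hyp}
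If $Y$ is hyperbolic, then $L(x,1)\le C$ for all $x$.
\end{prop}

\begin{proof}
Let $E=h(\bar B(x,1))$. We may assume $\diam E>2$. Let $u$ be a $1$-Lipschitz function equal to $1$ on $\bar B(x,1)$ and to $0$ outside $B(x,2)$. Then $v=u\circ h^{-1}$ has compact support, and $\En(v)\le K|B(x,2)|\le C$.

For $z\in\Net$ put $w(z)=v_{z,1}$. The balls of any fixed radius centered on $\Net$ have bounded overlap, so \eqref{means} gives $\|dw\|_n\le C$. By Theorem~\ref{dicho}(i), the number of $z$ with $w(z)\ge1/2$ is bounded.

If $d(z,E)\le1$, then Lemma~\ref{path}, applied at a point of $E$ nearest to $z$, and \eqref{means} give $|1-w(z)|^n\le C\En(v,B(z,C))$. So the number of such $z$ with $w(z)<1/2$ is bounded too. The connected set $E$ is therefore covered by a bounded number of closed unit balls.
\end{proof}

\subsection{The parabolic case}

In this subsection $Y$ is parabolic and $X$ has Ricci curvature bounded below. We first show that $h$ must expand wherever $X$ has small volume.

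\begin{lem}\label{expand}
For each $r>0$ there is $c_r>0$ such that $|B(x,1)|\ge c_r\,\omega(L(x,r))$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic ray from $x$. By Lemma~\ref{escape}(iii) there are $\delta\in(0,r/2)$, independent of $x$, and an unbounded path $\beta$ from $x$ that avoids $B(\gamma(r),2\delta)$. Put $p=\gamma(r-\delta)$ and
\[s=\max_{0\le t\le r}d(hp,h\gamma(t))\le2L(x,r).\]
If the maximum is attained at some $t<r-\delta$, set $E=\gamma([0,r-\delta])$ and $F=\gamma([r,\infty))$. Otherwise set $E=\gamma([r-\delta,r])$ and $F=\beta$.

In both cases $d(E,F)\ge\delta$. The path $h(E)$, traversed from $hp$, leaves $B(hp,s)$, and $h(F)$ is an unbounded path that starts within distance $s$ of $hp$. The function $u=\min(1,d(E,\cdot)/\delta)$ has energy at most $\delta^{-n}|B(x,2r)|$. Lemma~\ref{loewner}(i), applied to $u\circ h^{-1}$, gives
\[c\,\omega(s)\le K\delta^{-n}|B(x,2r)|.\]
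The result follows from (V), since $\omega(s)\ge2^{-n}\omega(L(x,r))$.
\end{proof}

\begin{prop}\label{round}
Let $h_j:X\to Y$ be $K$-quasiconformal homeomorphisms and let $x_j\in X$. After passing to a subsequence, there is $H\ge1$ with the following property. For every $\epsilon>0$ and all sufficiently large $j$,
\begin{equation}\label{Hround}
L_j(x,r)\le H\,l_j(x,r)\qquad\text{for all }x\in B(x_j,5),\ \epsilon\le r\le2.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $|B(x_j,1)|$ is bounded away from zero or tends to zero. Let $x$ and $r$ be as in \eqref{Hround}, and write $h,L,l$ for $h_j,L_j(x,r),l_j(x,r)$. Choose $x'$ with $d(x,x')=r$ and $d(hx,hx')=l$. We claim that for large $j$,
\begin{equation}\label{lower}
\theta(x,r)\ge c\,\omega(l),\qquad\text{with $c$ independent of $\epsilon$.}
\end{equation}
If $|B(x_j,1)|$ is bounded away from zero, this follows from (V), because $\omega\le1$.

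Otherwise, by (V), $|B(z,1)|$ tends to zero uniformly for $z\in B(x_j,7)$. Lemma~\ref{expand} then shows that $D<n$, and that $L_j(z,\epsilon/3)>1$ for all these $z$ once $j$ is large. Let $u$ be a $(3/r)$-Lipschitz function equal to $0$ on $\bar B(x,r/3)$ and to $1$ outside $B(x,2r/3)$. Then $\En(u)\le3^n\theta(x,r)$, and $u=1$ on $\bar B(x',r/3)$. The images of these two closed balls contain paths from $hx$ and $hx'$ that leave the unit balls around these points. Lemma~\ref{loewner}(iii), applied to $u\circ h^{-1}$, proves \eqref{lower}.

Now let $c_0$ be given by Lemma~\ref{escape}(ii) for $Y$. We may assume $c_0L\ge2l$. Choose $x''\in\bar B(x,r)$ with $d(hx,hx'')=L$, and let $\chi=\chi_{hx,l,c_0L}$. This function vanishes on a geodesic from $hx$ to $hx'$, and equals $1$ on an unbounded path from $hx''$. Apply Lemma~\ref{loewner}(i) in $X$ to $\chi\circ h$ and the preimages of these paths. With \eqref{cutoff}, this gives
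\[c\,\theta(x,r)\le K\En(\chi)\le C\,\omega(l)\bigl(\log(c_0L/l)\bigr)^{1-n}.\]
By \eqref{lower} the factor $\omega(l)$ cancels, and $L/l$ is bounded independently of $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{bloch}}

By Proposition~\ref{hyp}, $Y$ is parabolic. Pass to a subsequence as in Proposition~\ref{round}. Fix $\epsilon>0$, and let $j$ be large, $x\in B(x_j,3)$ and $\epsilon\le r\le1$. We claim that
\begin{align}
L_j(x,2r)&\le(1+H)\,L_j(x,r),\label{up}\\
L_j(x,2^{-m}r)&\le Cm^{-1/n}L_j(x,r)\qquad\text{if $m\ge1$ and $2^{-m}r\ge\epsilon$}.\label{down}
\end{align}
We drop the index $j$ while proving these. If $r<d(x,x'')\le2r$, let $x'$ be the point at distance $r$ from $x$ on a geodesic to $x''$. Then
\[d(hx',hx'')\le L(x',r)\le Hl(x',r)\le Hd(hx',hx),\]
which gives \eqref{up}.

For \eqref{down}, take points $a_0,\dots,a_m$ on a geodesic ray from $x$, with $d(x,a_i)=2^{-i}r$. If $i<i'$, then $d(a_i,a_{i'})\ge d(x,a_{i'})$. Using \eqref{Hround} at $a_{i'}$ and then at $x$, we get
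\[d(ha_i,ha_{i'})\ge H^{-1}d(hx,ha_{i'})\ge H^{-2}L(x,2^{-m}r).\]
The points $ha_i$ lie in $\bar B(hx,L(x,r))$. Since $Y$ is globally controlled, it follows that $m\le C\bigl(L(x,r)/L(x,2^{-m}r)\bigr)^n$, as claimed.

\emph{Choice of scales.} We may assume that $(X,x_j)$ converges to a space $(Z,z)$. By (R2), choose $p\in B(z,1)$ at which all tangent cones are $\E^k$. Here $k\ge1$, since $Z$ is geodesic and unbounded, and $k=n$ if $X$ is noncollapsed. Let $p_j\in B(x_j,1)$ converge to $p$. Then $L_j(p_j,2)\ge L_j(x_j,1)/2$, so \eqref{up} shows that $L_j(p_j,r)\to\infty$ for each fixed $r>0$.

Hence, if $r_j\to0$ slowly enough, the following three conditions hold: $(X,d/r_j,p_j)$ converges to $(\E^k,0)$; the numbers $s_j=L_j(p_j,r_j)$ tend to infinity; and \eqref{Hround}, \eqref{up}, \eqref{down} hold for $h_j$ with $\epsilon=r_j^2$.

After a further extraction, $(Y,d/s_j,h_jp_j)$ converges to a space $(Y_\infty,o)$. By Pansu's theorem~\cite{P1}, $Y_\infty$ is bilipschitz to the Carnot group $G$ associated with $N$. If $d_i$ are the dimensions of the lower central quotients of $N$, then $G$ has topological dimension $\sum d_i$ and Hausdorff dimension $D=\sum i\,d_i$.

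\emph{The limit map.} Fix $t>0$ and $m\ge1$. For large $j$ and $x\in B(p_j,tr_j)$, inequalities \eqref{up} and \eqref{down} give
\[L_j(x,r_j)\le2L_j(p_j,(t+1)r_j)\le C_ts_j,\qquad L_j(x,2^{-m}r_j)\le C_tm^{-1/n}s_j.\]
By Ascoli's theorem, a subsequence of the rescaled maps converges uniformly on bounded sets to a continuous map $f:\E^k\to Y_\infty$. From \eqref{Hround} we obtain
\begin{equation}\label{weak}
|a-b|\le|a-b'|\quad\Longrightarrow\quad d(fa,fb)\le H\,d(fa,fb'),
\end{equation}
first when the inequality on the left is strict, and then by continuity.

By \eqref{Hround} and \eqref{down}, $l_j(p_j,2^mr_j)\ge cm^{1/n}s_j$ for large $j$. Thus $f(\bar B(0,2^m))$ contains $B(o,cm^{1/n})$, and the complement of $\bar B(0,2^m)$ is mapped outside this ball. So $f$ is onto and proper.

If $fa=fb'$ with $a\ne b'$, then \eqref{weak} makes $f$ constant near $a$. Since \eqref{up} passes to the limit, $f$ is then constant, which is absurd. Therefore $f$ is a homeomorphism. A homeomorphism between connected doubling spaces that satisfies \eqref{weak} is quasisymmetric~\cite[Theorem 10.19]{He}.

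\emph{Conclusion.} If $D>1$, then $G$ is Ahlfors $D$-regular and carries a family of paths of positive $D$-modulus. By Tyson's theorem~\cite{Ty}, every quasisymmetric image of such a space has Hausdorff dimension at least $D$. Hence $D\le k$, which is also true if $D=1$. On the other hand $k=\sum d_i$, because $f$ is a homeomorphism. So $d_i=0$ for $i\ge2$, that is, $N=\Rr^k$.\qed

\section{Lipschitz scale functions}\label{sec:proof}

\subsection{Straightening a quasiconformal map}

Let $\rho$ be a positive Lipschitz function on a manifold $M$. We denote by $M_\rho$ the space $M$ with the distance $d_\rho$ given by the length element $ds/\rho$. Suppose that $\rho$ is $1$-Lipschitz, which can be arranged by scaling. As for the quasihyperbolic metric~\cite{GP}, integration along paths shows that $\log\rho$ is $1$-Lipschitz for $d_\rho$, and that
\begin{equation}\label{qh}
\begin{aligned}
d_\rho(y,y')&\ge\log\bigl(1+d(y,y')/\rho(y)\bigr),\\
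d_\rho(y,y')&\le2d(y,y')/\rho(y)\qquad\text{if }d(y,y')\le\rho(y)/2.
\end{aligned}
\end{equation}
So $M_\rho$ is complete, and on $B(y,\rho(y)/8)$ its distance is uniformly bilipschitz to $d/\rho(y)$.

To regard $M_\rho$ as a smooth manifold conformal to $M$, we replace $\rho$ by a smooth function between $\rho/2$ and $2\rho$. Rescaling the charts at $y$ by $\rho(y)$ shows that $M_\rho$ has bounded geometry in two cases: when $M$ is Euclidean, and when $M$ has bounded geometry and $\rho$ is bounded.

\begin{lem}\label{core}
Let $k\ge1$ and let $\sigma$ be a positive Lipschitz function on $\E^k$. If $\E^k_\sigma$ is quasi-isometric to a group, then it is quasi-isometric to $\E^k$.
\end{lem}

\begin{proof}
For $k=1$ it is isometric to a line. For $k\ge2$, apply Theorem~\ref{bloch} in dimension $k$ to the conformal maps $\E^k\to\E^k_\sigma$ given by $a\mapsto ja$, with $x_j=0$.
\end{proof}

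From now on $h:X\to Y$ is a fixed quasiconformal homeomorphism, and constants may depend on it.

\begin{prop}\label{straight}
Assume that $Y$ is hyperbolic, or that $Y$ is parabolic with $D=n$, or that $X$ has Ricci curvature bounded below. Then there is a positive $1$-Lipschitz function $\rho$ on $Y$ such that $h:X\to Y_\rho$ is a quasi-isometry. If $L(\cdot,1)$ is bounded, so is $\rho$.
\end{prop}

\begin{proof}
By Lemma~\ref{escape}(i), choose $T\ge3$ such that $x'$ escapes $B(x,3)$ whenever $d(x,x')\ge T$. We first show that there is $H\ge1$ with
\begin{equation}\label{cell}
L(x,2)\le H\,l(x,T)\qquad\text{for all }x\in X.
\end{equation}
Let $u$ be a $1$-Lipschitz function equal to $0$ on $\bar B(x,2)$ and to $1$ outside $B(x,3)$. The function $u\circ h^{-1}$ has bounded energy. It vanishes on a path from $hx$ that leaves $B(hx,L(x,2))$. It equals $1$ on an unbounded path that starts at distance $l(x,T)$ from $hx$.

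If $Y$ is hyperbolic, then $L(x,2)$ is bounded by Proposition~\ref{hyp}, and Lemma~\ref{loewner}(ii) with $R$ finite gives \eqref{cell}. If $Y$ is parabolic with $D=n$, the same lemma applies with $R=\infty$. In the remaining case, Proposition~\ref{round} excludes any sequence $x_j$ with $L(x_j,2)/l(x_j,2)\to\infty$, and \eqref{cell} follows again.

Define
\[\rho(y)=\sup\{s>0:\diam h^{-1}(B(y,s))\le2T\}.\]
This function is $1$-Lipschitz, and $l(x,T)\le\rho(hx)\le L(x,2T)$. Since $X$ is geodesic, the last assertion of the proposition follows.

If $d_\rho(y,y')<\log2$, then $d(y,y')<\rho(y)$ by \eqref{qh}, and so $d(h^{-1}y,h^{-1}y')\le2T$.

Conversely, let $E=h(\bar B(x,1))$ and $\Delta=\diam E$. For each $x'\in\bar B(x,1)$, inequality \eqref{cell} gives
\[\Delta\le2L(x',2)\le2H\rho(hx').\]
A maximal $(\Delta/4H)$-separated subset of $E$ has a bounded number of points, because either $Y$ is globally controlled or $\Delta$ is bounded. By \eqref{qh}, the closed unit $d_\rho$-balls around these points cover $E$. As $E$ is connected, its $d_\rho$-diameter is bounded.

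Since $X$ and $Y_\rho$ are geodesic, these two bounds show that the bijection $h$ is a quasi-isometry.
\end{proof}

\subsection{Small and large values of the scale function}

In the next three lemmas, $\rho$ is a positive $1$-Lipschitz function on $Y$ such that $Y_\rho$ is quasi-isometric to a group $\Gamma$. The first uses the half-minima of~\cite[Section 4.1]{Ma}.

\begin{lem}\label{small}
If $\inf\rho=0$, then $Y_\rho$ is quasi-isometric to $\E^n$.
\end{lem}

\begin{proof}
Start at a point $y$ where $\rho$ is small. As long as possible, move to a point of $B(y,\sqrt{\rho(y)})$ where $\rho<\rho(y)/2$. The process stops, since otherwise it would converge to a zero of $\rho$. We obtain points $y_j$ such that $\rho_j=\rho(y_j)\to0$ and $\rho\ge\rho_j/2$ on $B(y_j,\sqrt{\rho_j})$.

Let $\psi_j$ be a $\Lambda$-bilipschitz chart centered at $y_j$, and put $\Psi_j(a)=\psi_j(\rho_ja)$. The functions $\rho\circ\Psi_j/\rho_j$ are $\Lambda$-Lipschitz and equal $1$ at the origin. A subsequence converges locally uniformly to a Lipschitz function $\sigma\ge1/2$ on $\E^n$.

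Fix $R$, and let $B_R$ be the ball of radius $R$ around $0$ in $\E^n_\sigma$. It is relatively compact. So for large $j$, the map $\Psi_j:B_R\to Y_\rho$ is an open embedding that changes lengths by a factor of at most $2\Lambda$. Its image therefore contains the ball of radius $R/2\Lambda$ around $y_j$, and it is $2\Lambda$-bilipschitz on $B_{R/20\Lambda^2}$.

Compose $\Psi_j$ with a fixed quasi-isometry $Y_\rho\to\Gamma$, and then with the left translation that sends the image of $0$ to the identity element. Closed balls in $\Gamma$ are compact, so these maps converge pointwise along a nonprincipal ultrafilter. The limit is a quasi-isometric embedding $\E^n_\sigma\to\Gamma$.

For $g\in\Gamma$ and $j$ large, the $j$-th map sends some point $a_j$ within a uniform distance of $g$, with $a_j$ in a compact set that depends only on $g$. The limit map then sends the limit of the $a_j$ within a uniform distance of $g$. So it is a quasi-isometry, and Lemma~\ref{core} applies.
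\end{proof}

\begin{lem}\label{large}
If $\inf\rho>0$ and $Y$ is quasi-isometric to $\E^k$, then so is $Y_\rho$.
\end{lem}

\begin{proof}
Let $\phi:\E^k\to Y$ be a quasi-isometry with $d(\phi a,\phi b)\le\lambda|a-b|+C$, and put
\[\sigma(a)=\inf_b\bigl(\rho(\phi b)+\lambda|a-b|\bigr).\]
This function is Lipschitz, and $\max(\inf\rho,\rho\circ\phi-C)\le\sigma\le\rho\circ\phi$. Hence $\sigma\asymp\rho\circ\phi$.

Fix $s>0$. The function $\rho$ varies by a bounded factor on balls of radius $s$. So $1+d_\rho(y,y')$ is comparable to $1+\inf\sum_i1/\rho(y_i)$, where the infimum is over finite sequences from $y$ to $y'$ with steps of length at most $s$. The same is true for $\sigma$.

The map $\phi$ and a coarse inverse send sequences with bounded steps to sequences with bounded steps, and change these sums by bounded factors. Therefore $\phi:\E^k_\sigma\to Y_\rho$ is a quasi-isometry. Now apply Lemma~\ref{core}.
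\end{proof}

The last lemma is a packing obstruction in the spirit of~\cite{BS,P3}. Its proof is a version of the separator argument for sphere packings~\cite{MTTV}.

\begin{lem}\label{both}
Suppose that $\sup\rho=\infty$, that $Y$ is quasi-isometric to $\E^k$ with $1\le k\le n$, and that $Y_\rho$ is quasi-isometric to $\E^n$. Then $k=n$.
\end{lem}

\begin{proof}
Let $g\mapsto y_g$ be a quasi-isometry $\Zz^n\to Y_\rho$, and put $\rho_g=\rho(y_g)$. By \eqref{qh}, the balls $B_g=B(y_g,\rho_g/2)$ of $Y$ have bounded overlap, and $d(y_g,y_{g'})\le C\rho_g$ when $g$ and $g'$ are adjacent. The function $\log\rho$ is Lipschitz on $Y_\rho$ and unbounded above. So for every $R$ there is a cube $Q\subset\Zz^n$ with $R^n$ points on which $\rho_g\ge2$.

Let $m(t)$ be the largest number of $g\in Q$ whose points $y_g$ lie in one ball of radius $t$ in $Y$. Bounded overlap gives $m(1)\le C$, and $m(2t)\le Cm(t)$ because $Y$ is globally controlled. For $R$ large, let $t\ge1$ be the largest power of $2$ with $m(2t)\le R^n/2$. Then $m(t)\ge cR^n$.

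Choose a ball $B(z,t)$ that realizes $m(t)$, and for $g\in Q$ put
\[u(g)=\min\bigl(1,d(y_g,B(z,t))/t\bigr).\]
This function vanishes at $cR^n$ points or more, and equals $1$ at $R^n/2$ points or more. The $\ell^k$ Poincar\'e inequality on the cube gives
\[cR^n\le CR^k\|du\|_k^k.\]

An edge on which $du\ne0$ has an endpoint $g$ with $y_g\in B(z,2t)$, and there $|du|\le\min(1,C\rho_g/t)$. If $\rho_g\ge4t$, then $z\in B_g$, so the number of such $g$ is bounded. For the others, $B_g\subset B(z,4t)$. Balls of radius $s\ge1$ in $Y$ have volume $\asymp s^k$, so the sum of $\rho_g^k$ over these $g$ is at most $Ct^k$. Hence $\|du\|_k\le C$. Letting $R\to\infty$ gives $n\le k$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{eucl}
If $Y$ is quasi-isometric to $\E^n$, then so is $X$.
\end{prop}

\begin{proof}
Here $D=n$, so Proposition~\ref{straight} shows that $X$ is quasi-isometric to some $Y_\rho$. Apply Lemma~\ref{small} if $\inf\rho=0$, and Lemma~\ref{large} otherwise.
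\end{proof}

\begin{prop}\label{bounded}
Suppose that $h:X\to Y_\rho$ is a quasi-isometry, where $\rho$ is positive, $1$-Lipschitz and bounded. Then either $h:X\to Y$ is a quasi-isometry, or $X$ and $Y$ are both quasi-isometric to $\E^n$.
\end{prop}

\begin{proof}
If $\inf\rho>0$, then $d_\rho\asymp d$ and we are in the first case. Otherwise Lemma~\ref{small} shows that $Y_\rho$, and hence $X$, is quasi-isometric to $\E^n$. Since $\rho$ is bounded, $Y_\rho$ has bounded geometry. We can therefore apply Proposition~\ref{eucl} to the identity map $Y\to Y_\rho$, which is conformal. It follows that $Y$ is quasi-isometric to $\E^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be given by Proposition~\ref{straight}. If it is bounded, Proposition~\ref{bounded} gives the result.

If not, then $L(\cdot,1)$ is unbounded. By Theorem~\ref{bloch}, $Y$ is quasi-isometric to $\E^k$ for some $1\le k\le n$, with $k=n$ if $X$ is noncollapsed. If $\inf\rho>0$, Lemma~\ref{large} shows that $X$ is quasi-isometric to $\E^k$. If $\inf\rho=0$, then $X$ is quasi-isometric to $\E^n$ by Lemma~\ref{small}, and $k=n$ by Lemma~\ref{both}.
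\end{proof}

\section{Final remarks}\label{sec:final}

In most cases the proof needs no curvature bound on $X$. Propositions~\ref{hyp}, \ref{straight}, \ref{eucl} and~\ref{bounded} give the following.

\begin{theo}\label{volumes}
Let $h:X\to Y$ be a quasiconformal homeomorphism between $n$-manifolds quasi-isometric to groups. Assume that $Y$ has bounded geometry and that $X$ has bounded volumes. If $Y$ is hyperbolic, then $h$ is a quasi-isometry. If $Y$ is quasi-isometric to $\E^n$, then so is $X$.
\end{theo}

The next example shows that bounded volumes cannot replace the Ricci bound in Theorem~\ref{main}, and cannot be dropped from Theorem~\ref{volumes}.

\begin{prop}
The plane $\E^2$ is conformal to a complete surface quasi-isometric to $\Hy^2$. The product $\E^2\times S^1$ is conformal to a complete manifold of finite volume quasi-isometric to $\Hy^2$.
\end{prop}

\begin{proof}
Outside the unit disc write $z=e^{2\pi(t+i\varphi)}$, with $t\ge0$ and $\varphi\in\Rr/\Zz$. The metric $g_1=dt^2+4^td\varphi^2$, extended over the disc, is bilipschitz to $\Hy^2$. Let $\mathcal R$ be the union over $m\ge0$ of the rays $\{t\ge m,\ \varphi\in2^{-m}\Zz\}$. Choose a smooth function $a$ with $1\le a\le2^t$, equal to $1$ on $\mathcal R$ and to $2^t$ at $g_1$-distance at least $1/100$ from $\mathcal R$. Extend $g=a^2(dt^2+d\varphi^2)$ over the disc to a metric $w^2|dz|^2$.

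Outside a compact set, two points at $g_1$-distance at most $1$ are joined by a path of bounded $g$-length, made of two arcs with $t$ constant and a segment in $\mathcal R$.

Conversely, a path of $g$-length at most $1$ that starts in $\{m\le t<m+1\}$, $m\ge2$, stays in $\{m-1\le t<m+2\}$. The angles in $2^{-m-2}\Zz$ cut this band into sectors. On the middle half of each sector $a=2^t$, so crossing it costs at least $1/16$. The path therefore has bounded $g_1$-diameter.

Thus $g$ is complete and quasi-isometric to $\Hy^2$. Finally $w\le|z|^{-5/6}$ outside the disc, so $w$ is bounded and $w^3$ is integrable. Multiplying the metric of $\E^2\times S^1$ by $w^2$ gives the second example.
\end{proof}

Our hypotheses on $X$ and $Y$ are not symmetric. Does Theorem~\ref{main} remain true if $Y$ is also allowed to collapse, under a lower Ricci bound? Theorem~\ref{dicho} then fails, because the group no longer determines the volume growth.

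Finally, the question of~\cite{FLNOP} also concerns sub-Riemannian Lie groups, and we do not settle that case. There the tangent cones are Carnot groups, and a quasisymmetric map from a tangent cone to the asymptotic cone no longer forces $N$ to be abelian. Must a geodesic Lie group that is quasiconformally homeomorphic to a Carnot group be quasi-isometric to it?

\end{document}
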